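\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
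\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\CSI}{\operatorname{CSI}}
\newcommand{\Khr}{\operatorname{Khr}}
\newcommand{\BNr}{\operatorname{BNr}}
\newcommand{\CBNr}{\operatorname{CBNr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Mod}{\operatorname{Mod}}

\title[The Klein Four-Group and Bar-Natan Homology]{Traceless Character Varieties, the Klein Four-Group, and Bar-Natan Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horton constructed a spectral sequence from the reduced mod $2$ Khovanov homology of a link to the symplectic instanton homology $\SI$ of its branched double cover. We lift this theorem to Bar-Natan's deformation of Khovanov homology. The Klein four-group $V$ acts on the character varieties used to define $\SI$, and the resulting equivariant Floer homology $\SI_V(Y)$ is an invariant of closed $3$-manifolds and a module over $\F_2[[a,b]]$. For every link there is a spectral sequence from the untruncated reduced Bar-Natan homology of the mirror, with deformation parameter $H=ab(a+b)$, to $\SI_V$ of the branched double cover.

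We also prove a localization theorem for $\SI_V(Y)$, with no restriction on $Y$. It shows that $\dim \SI(Y;\F_2)\geq 2^{b_1(Y)}|\Tors H_1(Y;\Z)|$, and it determines $\SI_V$ for the branched double cover of every thin link.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS} discovered that the Khovanov homology of a link $\bbL\subset S^3$ is a first approximation to the Heegaard Floer homology of its branched double cover $\Sigma(\bbL)$. Scaduto \cite{scaduto} proved an analogue for framed instanton homology, and Horton \cite{horton2} proved one on the symplectic side of the Atiyah--Floer conjecture. Horton's theorem concerns the {\bf symplectic instanton homology} $\SI(Y)$ of \cite{horton1}. This is the Floer homology of the two Lagrangians that a Heegaard splitting of $Y$ determines in a traceless character variety. With coefficients in $\F=\F_2$, which we use throughout, the theorem gives a spectral sequence from the reduced Khovanov homology $\Khr(m(\bbL))$ of the mirror link to $\SI(\Sigma(\bbL))$. It yields the inequalities
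\begin{equation}\label{eqn:horton}
	|\det \bbL| \leq \dim \SI(\Sigma(\bbL)) \leq \dim \Khr(m(\bbL)).
\end{equation}
A closely related Lagrangian Floer group has since been identified with framed instanton homology \cite{DFL,wuebben}, but we will not need any gauge theory.

The reduced Khovanov complex is the specialization at $H=0$ of Bar-Natan's complex $\CBNr$ over $\F[H]$ \cite{barnatan,turner}, whose homology we denote $\BNr$. It is natural to ask whether the branched double cover sees this deformation. Lin \cite{lin} and Alishahi--Truong--Zhang \cite{ATZ} showed that it does to first order: the truncation of $\CBNr$ modulo $H^2$ approximates the involutive monopole and Heegaard Floer homologies of $\Sigma(\bbL)$. Kronheimer and Mrowka \cite{KM-BN} treated the untruncated theory, but their spectral sequence converges to an invariant of the pair $(S^3,\bbL)$. In this article we construct a spectral sequence from the untruncated theory to an invariant of the $3$-manifold $\Sigma(\bbL)$ alone.

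Here is the idea. Horton's character variety is built from a surface with three punctures. Changing the signs of the holonomies around two of the punctures gives an action of the Klein four-group $V$. On a handlebody Lagrangian $\SU(2)^g$, this action is conjugation by the quaternions $\mathbf i$, $\mathbf j$, $\mathbf k$. Now $\SU(2)$ is the one-point compactification of $\su(2)$, whose Euler class in $H^*(V)=\F[a,b]$ is $ab(a+b)$. Therefore
\[
	H^*_V(\SU(2)) = \F[a,b][x]/(x^2+Hx), \qquad H=ab(a+b),
\]
which is Bar-Natan's Frobenius algebra. (Khovanov \cite{khovanov} interpreted such algebras in the same way, using the $2$-sphere.) From now on we write
\[
	R=\F[[a,b]], \qquad \fm=(a,b), \qquad H=ab(a+b).
\]
All $3$-manifolds are closed, connected and oriented, and all Floer complexes are ungraded.

\begin{thm}\label{thm:invariant}
To a $3$-manifold $Y$ and a class $\omega\in H_1(Y;\F)$ there is associated a finitely generated free complex $\CSI_V(Y,\omega)$ over $R$, whose homotopy type is a diffeomorphism invariant. Its reduction modulo $\fm$ computes $\SI(Y,\omega)$.
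\end{thm}

We call its homology $\SI_V(Y,\omega)$ the {\bf equivariant symplectic instanton homology}, and we omit $\omega$ when it is zero. The link surgeries spectral sequence of \cite{horton2} has an equivariant version.

\begin{thm}\label{thm:surgery}
Let $\bbL\subset Y$ be a framed link with $n$ components. For $I\in\{0,1\}^n$, let $Y_I$ be the result of surgery on $\bbL$ with coefficients $I$. There is a spectral sequence of $R$-modules with $E^1=\bigoplus_I \SI_V(Y_I)$ converging to $\SI_V(Y,[\bbL])$.
\end{thm}

Our main result identifies this spectral sequence for branched double covers.

\begin{thm}\label{thm:main}
Let $\bbL\subset S^3$ be any link and let $\calD$ be a pointed diagram of $m(\bbL)$. Then $\CSI_V(\Sigma(\bbL))$ is homotopy equivalent to a complex
\[
	\bigl(\CBNr(\calD)\otimes_{\F[H]}R,\ \partial_1+\partial_2+\cdots\bigr),
\]
where $\partial_1$ is the Bar-Natan differential and $\partial_r$ is $R$-linear of homological degree $r$. In particular, there is a spectral sequence of $R$-modules
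\[
	E^2=\BNr(m(\bbL))\otimes_{\F[H]}R \ \Longrightarrow\ \SI_V(\Sigma(\bbL)).
\]
\end{thm}

Setting $a=b=0$ in this complex gives Horton's theorem \cite[Theorem 7.3]{horton2}. Away from the origin, we can compute what the complex converges to. Put
\[
	t(Y)=2^{b_1(Y)}\,|\Tors H_1(Y;\Z)|,
\]
the total Betti number of $\Hom(\pi_1Y,\mathrm U(1))$.

\begin{thm}\label{thm:local}
Let $Y$ be any $3$-manifold.
\begin{itemize}
	\item[(1)] $\SI_V(Y)[H^{-1}]$ is a free $R[H^{-1}]$-module of rank $|H^1(Y;\F)|$.
	\item[(2)] For each $\ell\in\{a,b,a+b\}$, the homology of $\CSI_V(Y)/\ell$ has rank $t(Y)$ over $R/\ell$.
\end{itemize}
\end{thm}

This improves the lower bound in \eqref{eqn:horton}, which says nothing when $\det\bbL=0$.

\begin{cor}\label{cor:smith}
Every $3$-manifold satisfies $\dim\SI(Y)\geq t(Y)$. Hence, for every link,
\[
	t(\Sigma(\bbL))\leq\dim\SI(\Sigma(\bbL))\leq\dim\Khr(m(\bbL)).
\]
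\end{cor}

It also tells us when the higher terms $\partial_r$ matter. Call $\bbL$ {\bf thin} if $\Khr(\bbL)$ lies in a single $\delta$-grading, as it does for quasi-alternating links \cite{MO}.

\begin{cor}\label{cor:thin}
If $\bbL$ is thin and has $|\bbL|$ components, then
\[
	\SI_V(\Sigma(\bbL))\cong\BNr(m(\bbL))\otimes_{\F[H]} R\cong R^{r}\oplus(R/H)^{(|\det\bbL|-r)/2},\qquad r=2^{|\bbL|-1}.
\]
If instead $\dim\Khr(\bbL)>t(\Sigma(\bbL))$, then $\CSI_V(\Sigma(\bbL))$ is not homotopy equivalent to $\CBNr(\calD)\otimes R$ with the differential $\partial_1$ alone.
\end{cor}

By \cite{KM-unknot}, the second case includes every nontrivial knot of determinant one.

Several earlier constructions are close in spirit to ours. Miller Eismeier \cite{miller} defined an $\SO(3)$-equivariant instanton homology for rational homology spheres, whose Tate version is controlled by the reducible connections. Its mod $2$ structure is used in \cite{GM,DLM}. The spectral sequence that we obtain modulo $\ell$ resembles the one Daemi \cite{daemi} built from abelian gauge theory. Sarkar, Seed and Szab\'o \cite{SSS} added higher terms to the Bar-Natan differential combinatorially, and Hendricks, Lipshitz and Sarkar \cite{HLS} studied Heegaard Floer homology equivariantly for the covering involution, which plays no role here. We do not identify $\SI_V$ with any of these theories. Nor do we lift Theorem \ref{thm:main} to $\Z$, or prove that its pages after $E^2$ are link invariants.

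The outline of the argument, through a cube of surgeries, is that of \cite{OS,scaduto,horton2}. The proofs are different, and do not use the results of \cite{horton2}: we build the cube algebraically, and we determine its edge maps by symmetry.

\section{Review of Symplectic Instanton Homology}

\subsection{Traceless Character Varieties and Their Symmetries}

Let $\Sigma$ be a closed oriented surface of genus $g$, and let $\Sigma^\circ$ be the complement of an open disk, with a basepoint on its boundary $\partial$. We assume $g\geq2$, except where $\scrR_{1,3}$ is mentioned explicitly. Put
\[
	P=\{(\rho,C_1,C_2,C_3)\in\Hom(\pi_1\Sigma^\circ,\SU(2))\times\SU(2)^3 \mid \Tr C_k=0,\ \rho(\partial)=C_1C_2C_3\}.
\]
Conjugation is a free action of $\SO(3)$ on $P$. The quotient $M=\scrR_{g,3}$ is a closed, simply connected, monotone symplectic manifold of dimension $6g$ \cite{horton1}.

A cut system $\gamma=(\gamma_1,\dots,\gamma_g)$ in $\Sigma^\circ$ determines a Lagrangian $L_\gamma=\{\rho(\gamma_i)=1\}$. Each of its points has a unique representative with $(C_1,C_2,C_3)=(\mathbf i,\mathbf j,-\mathbf k)$. So $L_\gamma\cong\SU(2)^g$ is the space of representations of the handlebody defined by $\gamma$, and it depends only on that handlebody. We call these Lagrangians {\bf untwisted}. They all contain the point $\theta$ at which $\rho$ is trivial.

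The following groups act on $P$, commuting with $\SO(3)$, and act symplectically on $M$:
\begin{itemize}
	\item the mapping class group $\Mod$ of $\Sigma^\circ$ relative to its boundary;
	\item the group $Z=H^1(\Sigma;\F)$, by the {\bf translations} $t_z:\rho\mapsto(-1)^z\rho$;
	\item the group $V=\{\epsilon\in\{\pm1\}^3\mid\epsilon_1\epsilon_2\epsilon_3=1\}$, by $C_k\mapsto\epsilon_kC_k$.
\end{itemize}
The last two are symplectic because they do not change the adjoint representation. Let $\Gamma=(Z\rtimes\Mod)\times V$, and let $\calL$ be the set of all translates of untwisted Lagrangians. It is a single $\Gamma$-orbit, and $V$ preserves each of its members. For $L\in\calL$ put
\[
	Z(L)=\{z\in Z\mid t_z\theta\in L\},\qquad Z(L,L')=Z(L)\cap Z(L').
\]
The set $Z(L)$ is an affine subspace of dimension $g$. In the untwisted case $Z(L_\gamma)=\{z\mid z(\gamma_i)=0\}$ is the group of translations preserving $L_\gamma$.

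If $(\Sigma,\alpha,\beta)$ is a Heegaard diagram for $Y$, then $Z(L_\alpha,L_\beta)=H^1(Y;\F)$. By definition,
\[
	\SI(Y,\omega)=\HF(L_\alpha,t_zL_\beta),
\]
where $z$ is Poincar\'e dual to a curve in $\Sigma$ representing $\omega$. Two choices of $z$ differ by an element of $Z(L_\alpha)+Z(L_\beta)$, so they give pairs related by a translation.

\subsection{Floer-Theoretic Conventions}\label{sect:conventions}

All our Lagrangians are simply connected. We scale the symplectic form so that, among maps with given boundary conditions and ends, the index minus twice the area is constant. Removing a bubble then lowers the index by at least two. The members of $\calL$ are related by symplectomorphisms, so they have the same count of Maslov index two disks. They are therefore objects of one monotone Fukaya category, for which we refer to \cite{seidel-book,BC-fukaya,sheridan}.

Suppose that $L\cap L'$ is clean and connected. A {\bf free corner} is a boundary puncture between $L$ and $L'$ near which there is no Hamiltonian term, and at which the limit is allowed to be any point of $L\cap L'$. See \cite{LL,schmaschke} for the Fredholm theory and compactness. A strip that bubbles off at a free corner can be homotoped to a sphere, so it also lowers the index by at least two. Hence free corners contribute no boundary to moduli spaces of dimension at most one.

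We will twice count solutions of an equation that has no Hamiltonian term and has an end at a transverse intersection. In that situation a constant solution of index zero is regular. Indeed, an element of the kernel of its linearization has zero energy, so it is constant, and it vanishes at the transverse end.

\subsection{The Exact Triangle}

\begin{defn}
Let $T_1,\dots,T_g\subset\Sigma^\circ$ be disjoint punctured tori. Suppose that the nonseparating curves $\gamma_i,\gamma_i'\subset T_i$ are equal for $k$ values of $i$, and meet transversely once for the others. We call $(L_\gamma,L_{\gamma'})$, and any translate of it, a {\bf standard pair of rank $k$}. The Lagrangians are {\bf adjacent} if $k=g-1$, and {\bf dual} if $k=0$.
\end{defn}

A standard pair of rank $k$ meets cleanly in $\SU(2)^k$. Perturbing by a perfect Morse function shows that its Floer homology has dimension at most $2^k$. By Waldhausen's theorem \cite{waldhausen}, every Heegaard splitting of $\#^kS^2\times S^1$ gives a standard pair of rank $k$.

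A {\bf triad} is a triple of curves $(\gamma_0,\gamma_1,\gamma_\infty)$ in a punctured torus, meeting pairwise once, that can be oriented so that $\gamma_0\cdot\gamma_1=\gamma_1\cdot\gamma_\infty=\gamma_\infty\cdot\gamma_0=-1$. Any ordered pair of curves meeting once extends to a triad. Complete the three curves to cut systems by the same $g-1$ curves outside the torus. Let $L_0$ and $L_1$ be the first two untwisted Lagrangians, and define $L_\infty$ in the same way but with $\rho(\gamma_\infty)=-1$.

\begin{prop}\label{prop:triangle}
There is an exact triangle $L_0\to L_1\to L_\infty\to L_0$ in the derived Fukaya category of $M$.
\end{prop}

\begin{proof}
The set on which the $g-1$ common curves have trivial holonomy is coisotropic, and it is an $\SU(2)^{g-1}$-bundle over its reduction $\scrR_{1,3}$. Our Lagrangians are the preimages of Lagrangian spheres $S_0,S_1,S_\infty\subset\scrR_{1,3}$, and $S_0$ meets $S_\infty$ transversely once. The Dehn twist about $\gamma_\infty$ acts on $\scrR_{1,3}$, up to Hamiltonian isotopy, as a symplectic Dehn twist about $S_\infty$ \cite[Theorem 3.8]{WW}. So $S_1$ is Lagrangian isotopic, and hence Hamiltonian isotopic, to a Lagrangian surgery of $S_0$ and $S_\infty$ \cite[Appendix]{seidel-knotted}.

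The trace of this surgery \cite[Section 6]{BC-cobordism} gives a simply connected Lagrangian cobordism in $\C\times\scrR_{1,3}$ whose ends are the three spheres. Its preimage in $\C\times M$ is a simply connected, hence monotone, cobordism with ends $L_0,L_1,L_\infty$. Such a cobordism induces an exact triangle on its ends \cite[Theorem A]{BC-fukaya}.
\end{proof}

All triads are equivalent under $\Mod$, so the direction of this triangle depends only on the sign of the symplectic form. We have fixed the sign so that the arrows follow the $2$-handle cobordisms, as in \cite{horton2}. The other sign would replace $Y$ by $-Y$ throughout.

\section{Equivariant Symplectic Instanton Homology}

\subsection{Borel Complexes}

Choose generators $\sigma,\tau$ of $V$, with dual basis $a,b\in H^1(V)$. The element $H$ is the product of the three nonzero linear forms, so it does not depend on this choice. If $V$ acts on a complex $(C,d)$, its group cohomology is computed by the {\bf Borel complex}
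\[
	C_V=C[[a,b]],\qquad d_V=d+(1+\sigma)a+(1+\tau)b.
\]
Suppose $V$ acts on a dg category $\scrC$, fixing the objects. The Borel complexes then form a dg category $\scrC_V$ under the cup product, which is given by the rules $a\phi=\sigma(\phi)a$ and $b\phi=\tau(\phi)b$. Reduction modulo $\fm$ is a dg functor $\scrC_V\to\scrC$. Left and right multiplication by $R$ agree on homology. On chains we use right multiplication unless we say otherwise.

\begin{lem}\label{lem:algebra}
Let $(C,d)$ have finite-dimensional homology, and let $\tilde C=C[[a,b]]$ carry an $R$-linear differential that reduces to $d$ modulo $\fm$.
\begin{itemize}
	\item[(1)] $\tilde C$ is homotopy equivalent to a {\bf minimal model}: the module $H_*(C)\otimes R$ with a differential that vanishes modulo $\fm$.
	\item[(2)] An $R$-linear chain map between two such complexes is a homotopy equivalence if it is a quasi-isomorphism modulo $\fm$.
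	\item[(3)] The map $H_*(\tilde C)\to H_*(C)$ is onto if and only if $H_*(\tilde C)$ has rank $\dim H_*(C)$ over $R$. In that case $H_*(\tilde C)$ is free, and its reduction modulo $\fm$ is $H_*(C)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is the homological perturbation lemma, whose series converge $\fm$-adically. In (2), the induced map of minimal models is invertible modulo $\fm$, hence invertible. Each condition in (3) says that the differential of the minimal model is zero.
\end{proof}

\subsection{A Strict Action}

We use Seidel's device of making a group act freely on objects \cite[Section 14b]{seidel-book}. Fix $L_*\in\calL$. Let $\scrF$ be the Fukaya category with one object for each $h\in\Gamma$, whose underlying Lagrangian is $hL_*$. Since $\Gamma$ acts freely on tuples of objects, we can choose regular perturbation data for one tuple in each orbit, by induction on its length, and transport them to the others. Then $\Gamma$ acts strictly on $\scrF$.

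Each $L\in\calL$ defines an $A_\infty$-module $\calY_L=\CF(-,L)$ over $\scrF$. Every polygon counted in its definition has at least one side labeled by an object of $\scrF$. So $\Gamma$ again acts freely on the boundary labels, and we can choose regular data with $h\calY_L=\calY_{hL}$ for all $h\in\Gamma$.

Let $\scrC$ be the dg category with object set $\calL$ and $\scrC(L,L')=\hom(\calY_L,\calY_{L'})$. By the Yoneda lemma its homology groups are $\HF(L,L')$, with the usual product, and Proposition \ref{prop:triangle} holds for twisted complexes over $\scrC$. The group $\Gamma$ acts strictly on $\scrC$, and the central subgroup $V$ fixes the objects. So $\scrC_V$ is defined, and $\Gamma$ acts on it $R$-linearly. We write $\HF_V(L,L')$ for the homology of $\scrC_V(L,L')$.

\begin{defn}
$\CSI_V(Y,\omega)$ is the minimal model of $\scrC_V(L_\alpha,t_zL_\beta)$.
\end{defn}

\subsection{A Finite Model}\label{sect:finite}

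We will also need the Morse-theoretic Borel complex of Seidel and Smith \cite{SS,seidel-pants}. First move $L$ by a $V$-invariant Hamiltonian isotopy so that it is transverse to $L'$. This can be done one stratum of the $V$-action at a time, starting with the smallest. One first perturbs within the stratum, and then adds a small generic multiple of the squared distance to it. There is a function $\calA:L\cap L'\to\R$ such that a strip of index $\mu$ from $x$ to $y$ has area
\begin{equation}\label{eqn:area}
	\calA(y)-\calA(x)+\mu/2.
\end{equation}

Let $E=S^\infty\times S^\infty$, with $\sigma$ and $\tau$ acting antipodally on the two factors. Put the Morse function $\sum_k ke_k^2$ on each factor. The gradient flow commutes with $V$ and with the two coordinate shifts, and there is one $V$-orbit of critical points in each bidegree $(i,j)$. Choose a generic family $J_e$, $e\in E$, of time-dependent almost complex structures which is $V$-equivariant, shift-invariant, and constant near the critical points. Since $V$ acts freely on $E$, equivariance does not obstruct transversality.

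Define $\CF_V(L,L')=\CF(L,L')\otimes R$ with differential $\sum d_{ij}a^ib^j$. Here $d_{ij}$ counts rigid pairs $(w,u)$ modulo $V$, where $w$ is a gradient line joining bidegrees $(i,j)$ and $(0,0)$, and $u(s,t)$ is a strip that is holomorphic for $J_{w(s)}$. The constant strips contribute $(1+\sigma)a+(1+\tau)b$. A strip counted by $d_{ij}$ has index $1-i-j$, so by \eqref{eqn:area} the differential is polynomial in $a$ and $b$.

\begin{lem}\label{lem:compare}
The complexes $\CF_V(L,L')$ and $\scrC_V(L,L')$ are homotopy equivalent over $R$. The same holds with $V$ replaced by a subgroup of order two and $E$ by $S^\infty$.
\end{lem}

\begin{proof}
The Yoneda map $\CF(L,L')\to\scrC(L,L')$ counts polygons with a distinguished input between $L$ and $L'$ and at least one side labeled by an object of $\scrF$. (The Hamiltonian isotopy is regarded as part of the Floer datum at that input.) Couple these polygons to parametrized gradient lines $w$. On the distinguished end use $J_{w(s)}$, on the rest of the polygon let the data depend on $w(0)$, and on the other ends keep the data already chosen. Make these choices equivariant and shift-invariant, and weight each rigid solution by $a^ib^j$ as before.

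The one-dimensional moduli spaces have three kinds of ends. A pair $(w,u)$ can break off at the distinguished input, which gives the differential of $\CF_V$. The polygon can degenerate elsewhere, which gives the differential of $\scrC$. Finally, a rigid gradient line can break off the other end of $w$, on which no data depend, and this gives $(1+\sigma)a+(1+\tau)b$. So the count is an $R$-linear chain map. Modulo $\fm$ it is the Yoneda map, and Lemma \ref{lem:algebra}(2) applies.
\end{proof}

The two complexes involve independent sets of auxiliary choices, so the homotopy type depends on neither set.

\subsection{Corner Classes}

\begin{lem}\label{lem:corner}
For the standard pairs $(L,L')$ there are cycles $e_{L,L'}\in\scrC(L,L')$ with $h(e_{L,L'})=e_{hL,hL'}$ for all $h\in\Gamma$. Moreover, for each pair there is a $K\in\calL$, dual to both $L$ and $L'$, such that $e_{L,L'}$ induces an isomorphism $\HF(K,L)\to\HF(K,L')$.
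\end{lem}

\begin{proof}
Count the polygons that define the Yoneda map, with the distinguished input replaced by a free corner. They have a side labeled by an object of $\scrF$, so the data can be chosen $\Gamma$-equivariantly. By Section \ref{sect:conventions}, the count is a cycle.

For the second claim we may assume that $(L,L')=(L_\gamma,L_{\gamma'})$. Take $K=L_\kappa$, where $\kappa_i\subset T_i$ meets each of $\gamma_i$ and $\gamma_i'$ once. Then $K$ meets $L$ and $L'$ only at $\theta$, transversely. The induced map counts triangles with two ends at $\theta$ and one free corner, and we may compute it without Hamiltonian terms.

The linearized problem at the constant triangle splits according to
\[
	T_\theta M=\bigoplus_i H^1(T_i;\R)\otimes\su(2).
\]
If $\gamma_i=\gamma_i'$, the $i$th summand is the problem for a constant strip, which has index zero. Otherwise it is three copies of the problem for three distinct lines in a plane. That problem has index $0$ or $-1$ according to the cyclic order of the lines, and the two choices of $\kappa_i$ realize the two orders. Choose the one of index zero. Then the constant triangle is regular. Every other triangle has positive area, and so has positive index. The count is therefore one.
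\end{proof}

Since $e_{L,L'}$ is $V$-invariant, it is also a cycle in $\scrC_V(L,L')$.

\subsection{Invariance}

Add a handle to $\Sigma$, containing curves $\mu$ and $\lambda$ that meet once, and let $M'=\scrR_{g+1,3}$. For $L\in\calL$, let $L^\mu,L^\lambda\subset M'$ be obtained by adding the condition $\rho(\mu)=1$ or $\rho(\lambda)=1$. The proof of the next result adapts the argument of Lekili and Lipyanskiy \cite{LL}.

\begin{prop}\label{prop:stab}
For $L,N\in\calL$ there is an $R$-linear chain map $\Phi:\scrC_V(L,N)\to\scrC_V(L^\mu,N^\mu)$ whose composition with $e_{N^\mu,N^\lambda}$ is a homotopy equivalence onto $\scrC_V(L^\mu,N^\lambda)$.
\end{prop}

\begin{proof}
The coisotropic $Q=\{\rho(\mu)=1\}\subset M'$ is an $\SU(2)$-bundle over $M$, and we regard it as a $V$-invariant Lagrangian in $M^-\times M'$. Move $L$ by an invariant Hamiltonian isotopy so that it is transverse to $N$. This moves its preimage $L^\mu\subset Q$ by an invariant Hamiltonian isotopy of $M'$. Consider pairs
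\[
	u_-:(-\infty,0]\times[0,1]\to M,\qquad u_+:[0,\infty)\times[0,1]\to M',
\]
with boundary on $(L,N)$ and $(L^\mu,N^\mu)$ respectively, and with $(u_-(0,t),u_+(0,t))\in Q$. Folding along the seam turns its two endpoints into free corners in $M^-\times M'$, since $Q$ meets $L\times L^\mu$ and $N\times N^\mu$ cleanly in copies of $L^\mu$ and $N^\mu$. Couple these pairs to parametrized gradient lines in $E$, as for a continuation map. The count is a chain map $\CF_V(L,N)\to\CF_V(L^\mu,N^\mu)$, and Lemma \ref{lem:compare} converts it into $\Phi$.

By Lemma \ref{lem:algebra}(2), it suffices to examine the composition on homology modulo $\fm$. By gluing, it counts pairs $(u_-,u_+)$ with one more free corner, at which the boundary condition $N^\mu$ changes to $N^\lambda$. Identify $M$ with the symplectic submanifold $\{\rho(\mu)=\rho(\lambda)=1\}$ of $M'$. Then $L^\mu$ meets $N^\lambda$ transversely in $L\cap N$, so we may compute without Hamiltonian terms.

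There is a constant solution at each $x\in L\cap N$. Its linearization splits along $T_xM'=T_xM\oplus(T_xM)^\perp$. In the first summand the seam condition is the diagonal, so we have a constant strip. In the second we have a constant bigon between two transverse Lagrangian subspaces. Both have index zero, so the constant solution is regular.

Any solution from $x$ to $y$ has the same index--area relation as a strip in $M$ from $x$ to $y$ followed by the constant solution at $y$. By \eqref{eqn:area}, a rigid solution has area $\calA(y)-\calA(x)$. So the count is the identity plus a map that strictly increases $\calA$, and it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
By Lemma \ref{lem:compare}, the homotopy type depends only on the Heegaard splitting and on $\omega$. By Proposition \ref{prop:stab} it is unchanged by stabilization, so the Reidemeister--Singer theorem applies. The reduction modulo $\fm$ computes $\HF(L_\alpha,t_zL_\beta)$ by construction.
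\end{proof}

\section{The Equivariant Homology of a Standard Pair}

\subsection{Operators from Curves}

\begin{prop}\label{prop:x}
For $\gamma\in H_1(\Sigma;\F)$ there are classes $x_\gamma\in\HF_V(L,L)$, one for each $L\in\calL$, which commute with all classes in the groups $\HF_V(L,L')$ and have the following properties.
\begin{itemize}
	\item[(1)] They are additive in $\gamma$. A mapping class $\varphi$ carries $x_\gamma$ to $x_{\varphi(\gamma)}$, and the translation $t_z$ carries $x_\gamma$ to $x_\gamma+z(\gamma)H$.
	\item[(2)] Let $L$ be untwisted, and let $\gamma_1',\dots,\gamma_g'$ be curves freely generating the fundamental group of its handlebody. Then the squarefree monomials in the $x_{\gamma_i'}$ reduce to a basis of $\HF(L,L)$.
\end{itemize}
\end{prop}

\begin{proof}
We first construct classes in $H^3_V(M)=H^3_{V\times\SO(3)}(P)$. Let $\xi\in H^3_{\SO(3)}(\SU(2))$ be dual to the point $-1$. It restricts to $0$ at $1$ and to $w_3$ at $-1$. The group $H^3_{\SO(3)}(\SU(2)^k)$ has a basis consisting of $w_3$ and the classes $\xi_1,\dots,\xi_k$ of the factors. So a class in it is determined by its nonequivariant image and its restriction to the identity. It follows that multiplication pulls $\xi$ back to $\xi_1+\xi_2$, and that negation pulls it back to $\xi+w_3$.

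For $\gamma\in\pi_1\Sigma^\circ$, let $X_\gamma$ be the pullback of $\xi$ under the $V$-invariant map $\rho(\gamma):P\to\SU(2)$. Then $X_\gamma$ is additive in $\gamma$ and natural under $\Mod$, and
\[
	t_z^*X_\gamma=X_\gamma+z(\gamma)\,w_3(W),\qquad W=P\times_{\SO(3)}\su(2).
\]
We claim that $w_3(W)=H$. The holonomy $C_k$ is a nowhere zero section of $W$ on which $V$ acts by the character $\epsilon_k$. Let $a_k\in H^1(V)$ be this character. The equivariant Euler class of $W\otimes\epsilon_k$ vanishes, which says that
\[
	a_k^3+w_2(W)a_k+w_3(W)=0.
\]
The $a_k$ are $a$, $b$ and $a+b$. Adding the three equations gives $w_3(W)=a^3+b^3+(a+b)^3=H$.

Now let $C_*(M)$ be a countable $\Gamma$-invariant complex of smooth singular chains that computes $H_*(M)$. The closed--open map sends $C_*(M)$ to the Hochschild cochains of $\scrF$ \cite[Section 2.5]{sheridan}. It counts polygons whose sides are labeled by objects of $\scrF$, so it can be made strictly $\Gamma$-equivariant. Inserting a Hochschild cochain into the structure maps of a module gives an endomorphism of that module. Inserting it into a morphism $\phi$ of modules gives a homotopy between the two compositions of these endomorphisms with $\phi$. These formulas are equivariant, and the cross product in group cohomology is commutative. Passing to Borel complexes and using Poincar\'e duality, we obtain a $\Gamma$-equivariant, $H^*(V)$-linear map $\mathcal{CO}$ from $H^*_V(M)$ to the center of the homology category of $\scrC_V$.

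The class $\mathcal{CO}(1)$ is $\Gamma$-invariant. It reduces to the identity, so it is invertible. The classes $x_\gamma=\mathcal{CO}(1)^{-1}\mathcal{CO}(X_\gamma)$ then satisfy (1).

For (2), compute $\HF(L,L)$ by the pearl complex of a perfect Morse function \cite{BC-rigidity}. Up to terms of positive area, its product is the cup product, and the closed--open map is restriction to $L$. The $X_{\gamma_i'}$ restrict to the exterior generators of $H^*(\SU(2)^g)$. So the squarefree monomials are represented by cycles whose leading terms form a basis of the pearl complex. Hence the differential is zero and these cycles are a basis.
\end{proof}

\subsection{Standard Pairs}

For an affine subspace $S\subset Z$, let $A(S)$ be the $R$-algebra of functions $S\to R$ generated by
\[
	x_\gamma:z\longmapsto z(\gamma)H.
\]
If $\gamma_1,\dots,\gamma_k$ give coordinates on $S$, then $A(S)=R[x_{\gamma_1},\dots,x_{\gamma_k}]/(x_{\gamma_i}^2+Hx_{\gamma_i})$, which is free of rank $2^k$. Note that $A(S)$ is the quotient of $A(Z)$ by one relation $x_\gamma=cH$ for each equation $z(\gamma)=c$ that holds on $S$.

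\begin{prop}\label{prop:standard}
For $L\in\calL$, the classes $x_\gamma$ give an isomorphism of algebras $\HF_V(L,L)\cong A(Z(L))$. For a standard pair, $\HF_V(L,L')$ is a free module of rank one over $A(Z(L,L'))$, generated by $e_{L,L'}$, and its reduction modulo $\fm$ is $\HF(L,L')$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:x}(1), we may translate and assume that the Lagrangians are untwisted.

\emph{Dual pairs.} Let $K$ and $L$ be dual. By Lemma \ref{lem:corner}, $e_{K,L}$ is nonzero in $\HF(K,L)=\F$, so $\HF_V(K,L)=R\,e_{K,L}$ by Lemma \ref{lem:algebra}(3). Thus $x_\gamma$ acts by a scalar $c(\gamma)\in R$. The function $c$ is additive, and it is invariant under the mapping classes preserving both handlebodies. For the standard diagram $(\alpha,\beta)$ of $S^3$ these include the handleslides, which act by $\alpha_i\mapsto\alpha_i+\alpha_j$ and $\beta_j\mapsto\beta_j+\beta_i$ for $i\neq j$. Since $g\geq2$, we get $c=0$.

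\emph{Endomorphisms.} By Proposition \ref{prop:x}(2) and Lemma \ref{lem:algebra}(3), $\HF_V(L,L)$ is free over $R$ on the squarefree monomials. Fix a dual $K$. For $z\in Z(L)$ the pair $(t_zK,L)$ is the translate of $(K,L)$ by $z$, so $x_\gamma$ acts on $\HF_V(t_zK,L)\cong R$ by $z(\gamma)H$. Together these actions give an algebra homomorphism from $\HF_V(L,L)$ to the functions on $Z(L)$. It carries our basis to a basis of $A(Z(L))$, which proves the first claim. In particular $\HF(L,L)=\F[x_1,\dots,x_g]/(x_i^2)$ is a local ring.

\emph{The general case.} Let $(L,L')$ have rank $k$. Changing one curve at a time gives a sequence of adjacent Lagrangians $L=N_g,N_{g-1},\dots,N_k=L'$ with $(L,N_j)$ standard of rank $j$. Proposition \ref{prop:triangle} gives exact triangles
\begin{equation}\label{eqn:chain}
	\HF(L,N_{j+1})\longrightarrow\HF(L,N_j)\longrightarrow\HF(L,N_j')\longrightarrow\HF(L,N_{j+1}),
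\end{equation}
where $(L,N_j')$ is also standard of rank $j$. The two middle groups have dimension at most $2^j$. So if the first has dimension $2^{j+1}$, then both have dimension $2^j$ and the first map is onto. By descending induction, $\HF(L,L')$ is a cyclic $\HF(L,L)$-module of dimension $2^k$.

Take $K$ as in Lemma \ref{lem:corner}. The maximal ideal of $\HF(L,L)$ kills the one-dimensional module $\HF(K,L)$, whereas $e_{L,L'}$ does not. Therefore $e_{L,L'}$ generates $\HF(L,L')$. Thus every class in $\HF(L,L')$ lifts to $\HF_V(L,L')$, which is then free of rank $2^k$ over $R$. By Nakayama's lemma it is generated by $e_{L,L'}$ over $A(Z)$. The action of $A(Z)$ factors through both $A(Z(L))$ and $A(Z(L'))$, and hence through $A(Z(L,L'))$. This algebra is also free of rank $2^k$, so it acts freely.
\end{proof}

Under this isomorphism, a translation preserving both $L$ and $L'$ acts by translating functions.

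The case $j=g-1$ of \eqref{eqn:chain} shows that the first map in Proposition \ref{prop:triangle} generates $\HF(L_0,L_1)$. Two generators differ by a unit of the local ring $\HF(L_0,L_0)$, so we have the following.

\begin{cor}\label{cor:cone}
In Proposition \ref{prop:triangle}, and in its translates, the cone of any generator of the module $\HF(L_0,L_1)$ is isomorphic to $L_\infty$.
\end{cor}

\subsection{Products of Corner Classes}

We write $\doteq$ for equality up to a unit of $R$, and $\mathbf 1_S$ for the indicator function of $S$.

\begin{prop}\label{prop:products}
Let $N$ and $N'$ be adjacent and untwisted, and let $\gamma'$ be the curve of $N'$ that is not a curve of $N$.
\begin{itemize}
	\item[(1)] $e_{N',N}\circ e_{N,N'}\doteq H+x_{\gamma'}$.
	\item[(2)] Let $L$ be untwisted, with $(L,N)$ and $(L,N')$ standard. Suppose that $S'=Z(L,N')$ is a subgroup of index two in $S=Z(L,N)$. Then
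	\[
		e_{N,N'}\circ e_{L,N}\doteq e_{L,N'},\qquad e_{N',N}\circ e_{L,N'}\doteq H\mathbf 1_{S'}\,e_{L,N}.
	\]
\end{itemize}
\end{prop}

\begin{proof}
Let $S'\subset S$ be any subgroup of index two. The monomial basis shows that an element of $A(S)$ which is supported on $S'$ and constant there is an $R$-multiple of $H\mathbf 1_{S'}$.

(1) The composition lies in $A(Z(N))$. It factors through $N'$, so it is killed by $x_{\gamma'}$, and hence is supported on $Z(N,N')$. It is also invariant under translation by this subgroup. So it equals $r(H+x_{\gamma'})$ for some $r\in R$.

To see that $r$ is a unit, apply $\HF(N,-)$ to the exact triangle beginning $N'\to N$. The three groups have dimensions $2^{g-1}$, $2^g$ and $2^{g-1}$, so the first map is nonzero. The corner classes generate $\HF(N,N')$ and $\HF(N',N)$ under the central operators $x_\gamma$. So their product is nonzero modulo $\fm$.

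(2) Both compositions are invariant under $S'$, and the second is killed by $x_{\gamma'}$, so it is supported on $S'$. They therefore equal $r_1e_{L,N'}$ and $r_2H\mathbf 1_{S'}e_{L,N}$ for some $r_1,r_2\in R$. Applying (1) to $e_{L,N}$ and evaluating at $z=0$ gives $r_1r_2=r$. So $r_1$ and $r_2$ are units.
\end{proof}

\section{An Equivariant Spectral Sequence for Link Surgeries}\label{sect:cube}

Fix disjoint punctured tori $T_1,\dots,T_g\subset\Sigma^\circ$, a triad $(\gamma_{i,0},\gamma_{i,1},\gamma_{i,\infty})$ in $T_i$ for $i\leq n$, and a nonseparating curve $\beta_i\subset T_i$ for $i>n$. For $I\in\{0,1,\infty\}^n$, define $L_I\in\calL$ by
\[
	\rho(\beta_i)=1,\qquad \rho(\gamma_{i,I_i})=\begin{cases}\phantom{-}1,&I_i\in\{0,1\},\\-1,&I_i=\infty.\end{cases}
\]
We abbreviate $L_{(\infty,\dots,\infty)}$ to $L_\infty$. Unless stated otherwise, $I$ and $J$ range over $\{0,1\}^n$ with its product order, and $|I|=\sum I_i$.

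\subsection{The Cube of Lagrangians}

By Proposition \ref{prop:products}(2), the product of the corner classes along any increasing path of edges from $I$ to $J$ is a unit multiple of $e_{L_I,L_J}$. Also $e_{L_I,L_I}\doteq1$, since it is a translation-invariant generator. Let $O=(0,\dots,0)$. For $I\leq J$, let $f_{IJ}\doteq e_{L_I,L_J}$ be the class normalized by $f_{IJ}\circ e_{L_O,L_I}=e_{L_O,L_J}$. Then
\begin{equation}\label{eqn:commute}
	f_{JJ'}\circ f_{IJ}=f_{IJ'}\qquad(I\leq J\leq J').
\end{equation}

\begin{prop}\label{prop:cube}
There is a twisted complex $X=(\bigoplus_IL_I,\delta)$ over $\scrC_V$, with components $\delta_{IJ}$ only for $I<J$, whose components along the edges of the cube represent the $f_{IJ}$.
\end{prop}

\begin{proof}
We must solve $d_V\delta+\delta^2=0$. Write $\delta_r$ for the sum of the components with $|J|-|I|=r$, and let $\delta_1$ be any cycle representing the $f_{IJ}$ along the edges. Consider the complex
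\[
	\mathcal K^r=\bigoplus_{I\leq J,\ |J|-|I|=r}\HF_V(L_I,L_J),
\]
whose differential is the commutator with $\delta_1$. By Proposition \ref{prop:standard} and \eqref{eqn:commute}, the summands are the algebras $A(Z(L_I,L_J))$, and the differential is a sum of restriction maps. Now $Z=\bigoplus H^1(T_i;\F)$, and each $Z(L_I,L_J)$ is a product of lines and points. So $\mathcal K$ is the tensor product of a free $R$-module with the $n$ two-term complexes
\[
	A(\ell_{i,0})\oplus A(\ell_{i,1})\longrightarrow A(\{0\})=R,
\]
where $\ell_{i,j}\subset H^1(T_i;\F)$ is the annihilator of $\gamma_{i,j}$. These maps are split surjections. Hence $\mathcal K$ is exact in positive degrees.

Suppose that $r\geq2$, and that $\delta=\delta_1+\dots+\delta_{r-1}$ has been chosen so that $F=d_V\delta+\delta^2$ has no components of length less than $r$. The identity $d_VF+[\delta,F]=0$ gives
\[
	d_VF_r=0,\qquad[\delta_1,F_r]=d_VF_{r+1}.
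\]
So $F_r$ defines a cycle in $\mathcal K^r$. For $r=2$ this cycle is zero by \eqref{eqn:commute}. For $r\geq3$, exactness lets us make it zero by adding a $d_V$-cycle to $\delta_{r-1}$, which does not disturb the earlier equations. We can then choose $\delta_r$ with $d_V\delta_r=F_r$, and continue.
\end{proof}

\subsection{Convergence}

\begin{thm}\label{thm:converge}
For every $L\in\calL$, the complexes $\scrC_V(L,X)$ and $\scrC_V(L,L_\infty)$ are homotopy equivalent over $R$.
\end{thm}

\begin{proof}
We first show that $X\cong L_\infty$ after reduction modulo $\fm$. For $J\in\{0,1\}^{n-k}$, let $X_J$ be the part of the reduced twisted complex on the face $\{0,1\}^k\times\{J\}$. We prove by induction on $k$ that $X_J\cong L_{\infty^kJ}$. The case $k=0$ is trivial.

For $J\in\{0,1\}^{n-k-1}$, the complex $X_J$ is the cone of a morphism $G:X_{0J}\to X_{1J}$. By induction we may regard $G$ as an element of the cyclic module $\HF(L_{\infty^k0J},L_{\infty^k1J})$. By Corollary \ref{cor:cone}, it is enough to show that $G$ is a generator.

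Define $K\in\calL$ by requiring holonomy $-1$ on $\gamma_{i,0}$ for $i\leq k$, holonomy $+1$ on $\gamma_{i,\infty}$ for $k<i\leq n$, and holonomy $+1$ on a curve in $T_i$ meeting $\beta_i$ once for $i>n$. Then $K$ is disjoint from every vertex of $X_J$ except $L_{1^k0J}$ and $L_{1^k1J}$, and it meets each of these transversely once. So on $\HF(K,-)$, the morphism $G$ acts as the edge map between two one-dimensional groups. By Corollary \ref{cor:cone} the cone of that edge is $L_{1^k\infty J}$, which is disjoint from $K$. Hence $G$ acts as an isomorphism. An element that is not a generator would act as zero, since the maximal ideal kills a one-dimensional module. This completes the induction.

Next we lift the isomorphism. Filter $\scrC_V(X,L_\infty)$ by the cube, and regard it as a complex of left $R$-modules. By Proposition \ref{prop:standard}, the first page of the spectral sequence is $\bigoplus_IA(Z(L_I,L_\infty))$, and each summand has rank $2^{g-n}$. A point $z\in Z(L_\infty)$ satisfies
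\[
	z(\gamma_{i,0})+z(\gamma_{i,1})=z(\gamma_{i,\infty})=1,
\]
so it lies in exactly one $Z(L_I)$. The differentials commute with the action of $\HF_V(L_\infty,L_\infty)$. But there is no nonzero $A(Z)$-linear map $A(S)\to A(S')$ when $S$ and $S'$ are disjoint. So the spectral sequence collapses, and the homology has rank $2^g$.

By the first part, $2^g$ is also the dimension of $\HF(X,L_\infty)$. By Lemma \ref{lem:algebra}(3), the isomorphism lifts to a cycle in $\scrC_V(X,L_\infty)$. Composition with this cycle is a chain map $\scrC_V(L,X)\to\scrC_V(L,L_\infty)$ of right $R$-modules. It is a homotopy equivalence by Lemma \ref{lem:algebra}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Choose a Heegaard diagram subordinate to a bouquet for $\bbL$, as in \cite[Section 4]{OS}. It consists of a cut system $\alpha$ and curves as above. Here $\gamma_{i,\infty}$ is the meridian of the $i$th component, $\gamma_{i,0}$ is its longitude, and $(L_\alpha,L_I)$ comes from a Heegaard splitting of $Y_I$. Let $L_\beta$ be the untwisted Lagrangian defined by the $\gamma_{i,\infty}$ and the $\beta_i$. Then $L_\infty=t_zL_\beta$, where $z$ is dual to $\sum\gamma_{i,0}$, and this curve represents $[\bbL]$. Now filter $\scrC_V(L_\alpha,X)$ by $|I|$ and apply Theorem \ref{thm:converge}.
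\end{proof}

\section{Bar-Natan Homology and Branched Double Covers}

\subsection{Bar-Natan Homology}

Let $\calD$ be a diagram with $n$ crossings and a basepoint, and let $\calD(I)$ be its resolution at $I\in\{0,1\}^n$. Introduce a variable $X_c$ for each circle $c$ of $\calD(I)$, let $p$ be the pointed circle, and put
\[
	B_I=\F[H][X_c]/(X_c^2+HX_c,\ X_p).
\]
The {\bf reduced Bar-Natan complex} is $\CBNr(\calD)=\bigoplus_IB_I$. Its differential is a sum over the edges of the cube. Along an edge that merges $c$ and $c'$, the map identifies $X_c$ with $X_{c'}$. Along an edge that splits a circle into $c$ and $c'$, the map takes any preimage under that identification and multiplies it by $H+X_c+X_{c'}$. Setting $H=0$ gives the reduced Khovanov complex.

\subsection{Branched Double Covers of the Resolutions}

Let $\calD$ be a diagram of $m(\bbL)$. A small ball around a crossing lifts to a solid torus in $\Sigma(\bbL)$. The meridians corresponding to the $0$-resolution of $\calD$, its $1$-resolution, and the crossing form a triad \cite[Section 2]{OS}. So we have a Heegaard diagram as in the proof of Theorem \ref{thm:surgery}, with $Y=\Sigma(\bbL)$ and $Y_I=\Sigma(\calD(I))$. Each $Y_I$ is a connected sum of copies of $S^2\times S^1$, so $(L_\alpha,L_I)$ is a standard pair. Put
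\[
	S_I=Z(L_\alpha,L_I)=H^1(Y_I;\F).
\]

An arc in $S^3$ from the pointed circle to a circle $c$ lifts to a loop in $Y_I$. Its mod $2$ homology class depends only on $c$, and these classes for $c\neq p$ form a basis \cite[Section 6]{OS}. Write $z(c)$ for the value of $z\in S_I$ on this class. In this way $S_I$ is the set of {\bf colorings} of the circles by $\F$ with $z(p)=0$. Sending $X_c$ to the function $z\mapsto z(c)H$ and applying Proposition \ref{prop:standard}, we get
\begin{equation}\label{eqn:vertex}
	B_I\otimes_{\F[H]}R\cong A(S_I)\cong\HF_V(L_\alpha,L_I).
\end{equation}

The arcs can be chosen outside the crossing balls, one for each edge of the diagram, and their lifts can be pushed into $\Sigma$. So the same curves describe the colorings for every $I$.

Suppose that $I$ and $J$ are neighboring vertices, in either order, and that $\calD(J)$ is obtained from $\calD(I)$ by merging $c$ and $c'$. The equations defining $S_I$ and $S_J$ in $Z$ differ in only one place, and $\dim S_I=\dim S_J+1$. Hence $S_J\subset S_I$. In terms of colorings, $S_J=\{z(c)=z(c')\}$, and therefore
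\begin{equation}\label{eqn:indicator}
	H\mathbf 1_{S_J}=H+X_c+X_{c'}\in A(S_I).
\end{equation}

\subsection{A Spectral Sequence from Bar-Natan Homology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Filter $\scrC_V(L_\alpha,X)$ by $|I|$. By \eqref{eqn:vertex} and Lemma \ref{lem:algebra}, the summand at $I$ is homotopy equivalent to $B_I\otimes R$ with zero differential. The perturbation lemma transfers the total differential to a differential $\partial_1+\partial_2+\cdots$ on $\CBNr(\calD)\otimes R$, in which $\partial_1$ is composition with the edge classes $f_{IJ}$.

These edge maps are $A(Z)$-linear, so they are determined by their values on the generators $e_{L_\alpha,L_I}$. By Proposition \ref{prop:products}(2) and \eqref{eqn:indicator}, each is the corresponding Bar-Natan map multiplied by a unit $r_{IJ}\in R^\times$. Both cubes commute. Moreover, any composition of Bar-Natan edge maps is nonzero, because it sends $1$ to a function whose value at $z=0$ is a power of $H$. So $(r_{IJ})$ is a $1$-cocycle on the cube with values in $R^\times$, and hence a coboundary. After rescaling the generators by units, $\partial_1$ is exactly the Bar-Natan differential. Since $R$ is flat over $\F[H]$, the $E^2$-page is as stated.

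By Theorem \ref{thm:converge}, the total complex is homotopy equivalent to $\scrC_V(L_\alpha,L_\infty)$. It remains to remove the twisting of $L_\infty$; compare \cite{scaduto}. Let $I$ be the oriented resolution for some orientation of $\calD$. The Seifert graph is bipartite, so there is a coloring $z\in S_I$ that gives different colors to the two circles at every crossing. The short arc joining these circles at the $i$th crossing lifts to the core of the $i$th solid torus in $Y_I$, and this core is homologous to $\gamma_{i,\infty}$. So $z(\gamma_{i,\infty})=1$ for all $i\leq n$, while $z$ vanishes on the $\alpha_i$ and the $\beta_i$. Thus $t_z$ carries $(L_\alpha,L_\infty)$ to $(L_\alpha,L_\beta)$, and the total complex is homotopy equivalent to $\CSI_V(\Sigma(\bbL))$.
\end{proof}

\section{Localization}

\subsection{Inverting the Deformation Parameter}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
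Let $L$ and $L'$ be any two untwisted Lagrangians, and put $S=Z(L,L')$. By Proposition \ref{prop:standard}, the action of $A(Z)$ on $\HF_V(L,L')$ factors through $A(S)$. Since $A(S)[H^{-1}]$ is the ring of all functions $S\to R[H^{-1}]$, the module $\HF_V(L,L')[H^{-1}]$ splits into summands indexed by $S$. The translations by $S$ permute these transitively. So it suffices to show that the summand at $z=0$ is free of rank one.

This holds for $L'=L$. On the summand at $z=0$, every $x_\gamma$ acts as zero. So Proposition \ref{prop:products}(1), applied in both orders, shows that this summand is unchanged when $L'$ is replaced by an adjacent Lagrangian. By a theorem of Hatcher and Thurston \cite{HT}, any two cut systems are joined by a sequence of such replacements.
\end{proof}

\subsection{Restriction to an Involution}

Setting $b=0$ in $\scrC_V$ gives the category $\scrC[[a]]$ with differential $d+(1+\sigma)a$. Setting $a=0$ gives the same construction for $\tau$. Setting $b=a$ gives the differential $d+(\sigma+\tau)a$, and the $\F[[a^2]]$-linear map $\phi a^i\mapsto\sigma^i(\phi)a^i$ identifies this with the differential for $\sigma\tau$. Since the generators of $V$ were arbitrary, it is enough to prove Theorem \ref{thm:local}(2) for $\ell=b$.

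Let $\mathcal T$ be the homology category of $\scrC((a))$. It is linear over $\F((a))$, and we write $T(L,L')$ for its morphism spaces. We must show that $\dim T(L_\alpha,L_\beta)=t(Y)$.

We begin with the fixed set. Say that $\sigma$ changes the signs of $C_2$ and $C_3$. At a fixed point of $\sigma$, some element of $\SU(2)$ commutes with $\rho$ and $C_1$ and anticommutes with $C_2$ and $C_3$. It follows that $\rho$ is abelian, and that in the gauge $(C_1,C_2,C_3)=(\mathbf i,\mathbf j,-\mathbf k)$ it takes values in the circle through $\mathbf i$. So
\[
	M^\sigma=\Hom(H_1(\Sigma;\Z),\mathrm U(1))
\]
is a $2g$-torus, and each $L^\sigma$ is a translate of a subtorus. If $(L,L')$ comes from a Heegaard splitting of $Y$, with any twisting, then $L^\sigma\cap L'^\sigma$ is either empty or a translate of $\Hom(H_1(Y;\Z),\mathrm U(1))$.

\begin{lem}\label{lem:upper}
For such a pair, $\dim T(L,L')\leq t(Y)$. Equality holds if $b_1(Y)=0$.
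\end{lem}

\begin{proof}
Use the finite model of Section \ref{sect:finite} for the group $\langle\sigma\rangle$. On $M^\sigma$, perturb by a perfect Morse function on the clean intersection $L^\sigma\cap L'^\sigma$. Then at most $t(Y)$ generators are fixed by $\sigma$.

Weight each solution by $q^{\text{area}}$. By \eqref{eqn:area}, this only rescales $a$, the basis and the differential by powers of $q$. So it does not change the rank of the differential, which is polynomial in $a$. Write the weighted differential as $d^0+d^+$, where $d^0=(1+\sigma)a$ comes from the constant strips and $d^+$ involves positive powers of $q$. Its rank is at least that of $d^0$. After inverting $a$, the homology of $d^0$ has one generator for each fixed point. This proves the inequality.

Now suppose that $b_1(Y)=0$. Then $L^\sigma$ and $L'^\sigma$ meet transversely in $t(Y)$ points, all of the same sign. We will use a parity argument over $\Z$.

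Each Lagrangian has a unique spin structure, and their integer disk counts agree. Lift $\sigma$ to both spin structures. At a fixed point, a lift is the Clifford volume element of the normal space to the fixed set, for one of its two orientations. So the lifts orient the normal bundles of $L^\sigma\subset L$ and $L'^\sigma\subset L'$. Orient the two tori, and give $L$ and $L'$ the resulting orientations. The two normal bundles have equal rank, so the squares of the lifts are the same sign. Hence $\sigma$ acts as an involution on the sum of the orientation groups $o_x\cong\Z$ of the generators \cite[Sections 11 and 12]{seidel-book}. Counting with signs now lifts our complex to $\bigoplus_xo_x\otimes\Z[a^{\pm1}]$. The lift is linear over $\Z[a^{\pm2}]$, and it is $\Z/2$-graded with $a$ odd. Its part $d^0$ is the Tate complex of $\bigoplus_xo_x$.

Let $x$ be a fixed generator. Join $T_xL$ to $T_xL'$ by a path $\eta^+\oplus\eta^-$, where $\eta^\pm$ is a path of oriented Lagrangian subspaces in the $\pm1$-eigenspace of $\sigma$. Let $i^\pm$ be the index of the associated Cauchy--Riemann operator, so that $x$ has parity $i^++i^-$. The volume element of $\eta^-$ interpolates between our two lifts. So $\sigma$ acts on $o_x$ as it does on the determinant line of the operator, namely by $(-1)^{i^-}$.

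The Tate cohomology of $\Z$ is $\Z/2$ in each even degree and zero otherwise. For the sign representation the parities are exchanged. Thus $x$ contributes only in parity $(i^++i^-)+i^-\equiv i^+$. This parity is determined by the sign of $x$ as a point of $L^\sigma\cap L'^\sigma$, so it is independent of $x$. Free orbits contribute nothing. Hence the integral homology of $d^0$ lies in a single parity.

Every integral $d^0$-cycle of that parity therefore extends, order by order in $q$, to a cycle for $d^0+d^+$, since the obstructions lie in the other parity. Modulo $2$, the leading terms of these cycles span the homology of $d^0$ over $\F(a)$. The $d^0$-boundaries extend as well. So the kernel of $d^0+d^+$ is at least as large as that of $d^0$, and the two differentials have the same rank.
\end{proof}

To treat $b_1(Y)>0$, we show that the Torelli group acts trivially on the isomorphism classes of untwisted objects of $\mathcal T$. We need a form of Poincar\'e duality.

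\begin{lem}\label{lem:duality}
If $\phi\in T(L,L')$ is nonzero, then $\psi\phi\neq0$ for some $\psi\in T(L',L)$.
\end{lem}

\begin{proof}
There is a functional $\tr:\HF(L,L)\to\F$ such that $\tr(\psi\phi)$ is a perfect pairing between $\HF(L',L)$ and $\HF(L,L')$ \cite[Section 2.8]{sheridan}. The minimal model of $\scrC(L,L)[[a]]$ has zero differential, so $\tr$ lifts to an $\F[[a]]$-linear chain map $\widetilde{\tr}$ to $\F[[a]]$. Composition in $\scrC[[a]]$ is bilinear over $R'=\F[[a^2]]$. Define $\langle\psi,\phi\rangle\in R'$ to be the second component of $\widetilde{\tr}(\psi\phi)$ in $R'\oplus R'a$.

Modulo $a^2$, the subcomplexes of multiples of $a$ pair to zero. The induced pairings of each subcomplex with the opposite quotient are $\tr(\psi\phi)$ and $\tr(\psi\,\sigma(\phi))$, and both are perfect on homology. So the adjoint of $\langle\ ,\ \rangle$ is a quasi-isomorphism modulo $a^2$. Both complexes are homotopy equivalent to finitely generated free complexes over $R'$, so the adjoint is a homotopy equivalence. After inverting $a$, the pairing is therefore perfect on homology.
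\end{proof}

\begin{prop}\label{prop:torelli}
Let $L$ and $L'$ be untwisted, and suppose that their cut systems span the same subgroup of $H_1(\Sigma;\Z)$. Then $L\cong L'$ in $\mathcal T$.
\end{prop}

\begin{proof}
First consider any untwisted pair whose $3$-manifold has torsion-free first homology. For such a pair $\dim T=2^{b_1}$. The upper bound is Lemma \ref{lem:upper}. The lower bound follows from Theorem \ref{thm:local}(1), because the rank of the differential can only drop when we set $b=0$.

Write $L'=L_\gamma$, and choose disjoint punctured tori $T_i\supset\gamma_i$ and curves $\gamma_i'\subset T_i$ meeting $\gamma_i$ once. Let $N_k$ be obtained from $L'$ by replacing $\gamma_i$ with $\gamma_i'$ for $i\leq k$. The manifold of the pair $(L,N_k)$ has first homology $\Z^{g-k}$, so $\dim T(L,N_k)=2^{g-k}$. The corner classes give maps
\[
	f_k:T(L,N_{k-1})\to T(L,N_k),\qquad f_k':T(L,N_k)\to T(L,N_{k-1}).
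\]
Their cones are computed by Theorem \ref{thm:converge} with $n=1$. In each case the third manifold again has first homology $\Z^{g-k}$, so by Lemma \ref{lem:upper} the homology of the cone has dimension at most $2^{g-k}$. Hence $f_k$ is surjective and $f_k'$ is injective.

In $\mathcal T$ we have $H=0$. By Proposition \ref{prop:products}(1), the central element $x=x_{\gamma_1'}\cdots x_{\gamma_g'}$ acts on $T(L,L')$ as a nonzero multiple of $f_1'\cdots f_g'f_g\cdots f_1$. So there is a $\phi\in T(L,L')$ with $x\phi\neq0$. By Lemma \ref{lem:duality}, there is a $\psi$ with $x\psi\phi\neq0$ in
\[
	T(L,L)=\F((a))[x_{\gamma_1'},\dots,x_{\gamma_g'}]/(x_{\gamma_i'}^2).
\]
The element $x$ kills the maximal ideal of this ring, so $\psi\phi$ is a unit. Then $\phi(\psi\phi)^{-1}\psi$ is a nonzero idempotent in the local ring $T(L',L')$, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
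Write $\hat t(Y)=\dim T(L_\alpha,L_\beta)$. We first claim that $\hat t(Y\#(S^2\times S^1))=2\hat t(Y)$. In the notation of Proposition \ref{prop:stab}, the corner class gives a surjection $T(L^\mu,N^\mu)\to T(L^\mu,N^\lambda)$, and the target has dimension $\hat t(Y)$. By Theorem \ref{thm:converge}, its kernel has the dimension of $T(L^\mu,N')$, where $N'$ has holonomy $-1$ on one of the curves $\lambda\pm\mu$. A Dehn twist about $\mu$ and a translation carry $(L^\mu,N')$ to $(L^\mu,N^\lambda)$. This proves the claim.

Now take a Heegaard diagram for $Y$ of genus at least $k+2$, where $k=b_1(Y)$. Let $\Lambda_\alpha,\Lambda_\beta\subset H_1(\Sigma;\Z)$ be the subgroups spanned by the two cut systems. Their intersection is a direct summand of $\Lambda_\alpha$ of rank $k$. After handleslides, we may assume that it is spanned by $\alpha_1,\dots,\alpha_k$. Enclose these curves in disjoint punctured tori that miss the other $\alpha_i$. Since $\Lambda_\beta$ is Lagrangian and contains $\alpha_1,\dots,\alpha_k$, it is spanned by a cut system $\beta'$ consisting of these curves and $g-k$ curves outside the tori.

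The diagram $(\Sigma,\alpha,\beta')$ represents $Y'\#(\#^kS^2\times S^1)$, where $H_1(Y';\Z)\cong\Tors H_1(Y;\Z)$. By Proposition \ref{prop:torelli}, the claim, and Lemma \ref{lem:upper},
\[
	\hat t(Y)=2^k\,\hat t(Y')=2^k\,|\Tors H_1(Y;\Z)|=t(Y).\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:smith}]
The minimal model $\CSI_V(Y)$ has $\dim\SI(Y)$ generators, and its homology modulo $b$ has rank $t(Y)$. The upper bound is Theorem \ref{thm:main} modulo $\fm$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
For the second statement, reduce both complexes modulo $b$. Their homologies have ranks $t(\Sigma(\bbL))$ and $\dim\Khr(\bbL)$.

Now let $\bbL$ be thin. The bigraded complex $\CBNr(\calD)$ is a direct sum of copies of $\F[H]$ and of complexes $\F[H]\xrightarrow{H^k}\F[H]$. There are $r=2^{|\bbL|-1}$ summands of the first kind \cite{turner}, and thinness forces $k\leq1$. Cancel the summands with $k=0$ in the complex of Theorem \ref{thm:main}. This leaves a complex with $|\det\bbL|=t(\Sigma(\bbL))$ generators, whose differential $\partial$ is $\partial_1$ plus terms of higher homological degree.

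By Theorem \ref{thm:local}(2), $\partial$ vanishes modulo each of $a$, $b$ and $a+b$. So $\partial=H\partial'$ for a differential $\partial'$. The degree one part of $\partial'$ matches all but $r$ of the generators in pairs, with coefficient $1$. Gaussian elimination splits off these pairs and leaves a summand of rank $r$. Since $r=|H^1(\Sigma(\bbL);\F)|$, Theorem \ref{thm:local}(1) shows that $\partial'$ vanishes on this summand. So the complex is the sum of $R^r$ and $(|\det\bbL|-r)/2$ copies of $R\xrightarrow{H}R$, as claimed.
\end{proof}

\end{document}
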